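\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The Erd\H{o}s--Kleitman Problem with Thresholds Independent of $n/s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $e(n,s)$ be the largest size of a family of subsets of $[n]$ without $s$ pairwise disjoint members, and write $n=ms+c$ with $0\le c<s$.
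Chi, Kupavskii, Sokolov and Wang recently found $e(n,s)$ when $s$ is large in terms of $m$.
We remove the dependence on $m$ for all but $o(s)$ of the residues $c$.

There are absolute constants $\delta>0$ and $s_0$ such that the extremal families are copies of the weighted families of Chi and Wang whenever $s\ge s_0$, $m\ge3$ and
\[
1\le c\le \delta s/\min\{m,\log s/\log\log s\}.
\]
This range is optimal up to the value of $\delta$.
We also show that the Frankl--Kupavskii family is uniquely extremal when $c\ge\varepsilon s$ and $m,s\ge s_1(\varepsilon)$.
It follows that the Frankl--Kupavskii conjecture holds for all $m\ge3$ once $s$ exceeds an absolute constant.
\end{abstract}

\section{Introduction}

We use $[n]$ for $\{1,\dots,n\}$ and $\binom Xk$ for the collection of $k$-subsets of $X$.
The matching number $\nu(\F)$ is the largest number of pairwise disjoint members of $\F$.
The Erd\H{o}s--Kleitman problem asks for
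\[
e(n,s)\coloneqq\max\{|\F|:\F\subseteq2^{[n]},\ \nu(\F)<s\}.
\]
Kleitman \cite{Kl} solved it for $n\equiv0,-1\pmod s$.
The answer depends on the residue of $n$, so we always write $n=ms+c=(m+1)s-\ell$ with $0\le c<s$.

Let $V_v$ consist of the $v$ largest elements of $[n]$. The candidate extremal families are
\begin{align*}
\HH_K&\coloneqq\{E\subseteq[n]:|E\cap V_{Kc+1}|\le K(|E|-m)\}\qquad(1\le K\le m+1),\\
\PP&\coloneqq\{E\subseteq[n]:|E|+|E\cap[\ell-1]|\ge m+1\}.
\end{align*}
Each consists of the sets of weight at least some threshold $T$.
For $\HH_K$ the weights are $K-1$ on $V_{Kc+1}$ and $K$ elsewhere, and $T=Km$.
For $\PP$ they are $2$ on $[\ell-1]$ and $1$ elsewhere, and $T=m+1$.
The total weight is $sT-1$, so the matching number is below $s$.
The family $\HH_K$ is called $\HH^{K-1}$ in \cite{CW3,CKSW}, and $\HH_{m+1}$ is the family $\PP'$ of \cite{CW2}.

\begin{conjecture}[Frankl and Kupavskii \cite{FK17}]\label{conj:FK}
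If $\ell\le\lceil s/2\rceil$, then $e(n,s)=|\PP|$.
\end{conjecture}

\begin{conjecture}[Chi and Wang \cite{CW3}]\label{conj:CW}
Every extremal family is a relabelled copy of one of $\HH_1,\dots,\HH_{m+1},\PP$.
\end{conjecture}

The value of $e(n,s)$ is known for $m\le2$ \cite{FK17,KS1}.
Frankl and Kupavskii \cite{FK17} proved their conjecture for $s\ge(m+3)\ell+3$, and for $\ell=2$ with $s\ge5$.
Later work fixes $m$ and lets $s$ grow.
In that setting Chi and Wang \cite{CW1} proved Conjecture~\ref{conj:FK} (see also \cite{KS3}), and Kupavskii and Sokolov \cite{KS2} treated bounded $c$.
Chi and Wang showed that $\PP'$ is uniquely extremal for $\beta_ms^{(m-1)/m}\le c\le\delta_ms$ \cite{CW2}, and then found ranges for $\HH_2,\dots,\HH_m$ \cite{CW3}.
Finally, Chi, Kupavskii, Sokolov and Wang \cite{CKSW} proved Conjecture~\ref{conj:CW} for all $m\ge3$, all $s\ge s_0(m)$ and all $c$.

For a given $s$, these later results reach only finitely many $n$.
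When $s$ is large and $m\ge s$, the only solved residues we know of are $c\in\{0,s-2,s-1\}$.
In this paper the lower bound on $s$ does not depend on $m$.
Our first contribution concerns small $c$. Put
\[
\kappa\coloneqq\min\{m,\log s/\log\log s\}.
\]

\begin{theorem}\label{thm:H}
There are absolute constants $\delta>0$ and $s_0$ with the following property.
If $s\ge s_0$, $m\ge3$ and $1\le c\le\delta s/\kappa$, then $e(n,s)=\max_K|\HH_K|$, and every extremal family is a relabelled copy of some $\HH_K$.
\end{theorem}

The bound on $c$ has the right order, since $\PP$ is larger than every $\HH_K$ when $8s/\kappa\le c\le s/2$ and $s$ is large (see the appendix).
A special case is the following uniform version of the main theorem of \cite{CW2}, where $\beta_m$ and $1/\delta_m$ exceed $m^{2m}$.

\begin{corollary}\label{cor:clique}
There are absolute constants $\delta>0$ and $s_0$ such that $\PP'$ is the unique extremal family, up to relabelling, whenever $s\ge s_0$, $m\ge3$ and $2s^{(m-1)/m}\le c\le\delta s/m$.
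\end{corollary}

Our second contribution concerns $c$ linear in $s$.

\begin{theorem}\label{thm:P}
For every $\varepsilon>0$ there is $s_1$ with the following property.
If $m\ge s_1$, $s\ge s_1$ and $\varepsilon s\le c<s$, then $\PP$ is the unique extremal family up to relabelling.
\end{theorem}

The finitely many $m$ with $3\le m<s_1$ are covered by \cite{CKSW,CW1}, so we obtain the following.

\begin{corollary}
For every $\varepsilon>0$ there is $s_2$ such that Conjecture~\ref{conj:CW} holds for all $s\ge s_2$, all $m\ge3$ and all $c\ge1$ outside the interval $(\delta s/\kappa,\varepsilon s)$.
Conjecture~\ref{conj:FK} holds for all $m\ge3$ and all $s$ above an absolute constant.
\end{corollary}

We do not settle the interval $(\delta s/\kappa,\varepsilon s)$ uniformly in $m$. There the result of \cite{CKSW} remains the best we know.

When $m$ is much larger than $s$, two random $m$-sets almost always meet, so the usual greedy constructions of matchings fail.
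Lemmas~\ref{lem:perfect} and~\ref{lem:rainbow} take their place.
Lemma~\ref{lem:rigid} replaces stability for the Erd\H{o}s matching conjecture, which \cite{CLZ,CSW} provide for fixed uniformity.

Section~\ref{sec:tools} proves these lemmas, and Section~\ref{sec:setup} prepares the comparison with the candidates.
Theorems~\ref{thm:H} and~\ref{thm:P} are proved in Sections~\ref{sec:H} and~\ref{sec:P}.
Binomial estimates and the proof of Corollary~\ref{cor:clique} are left to the appendix.

\section{Definitions and lemmas}\label{sec:tools}

Random sets, and random tuples of disjoint sets, are uniform among those of the prescribed sizes.
For a $k$-uniform family $\G$, let $\mu_X(\G)$ be the proportion of $k$-subsets of $X$ that lie in $\G$.
The \emph{link} of $x$ is $\{B:x\notin B,\ B\cup\{x\}\in\G\}$, and the \emph{shadow} $\partial\G$ is the union of all links.
Double counting gives $\mu_X(\G)\le\mu_X(\partial\G)$.

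A family is \emph{shifted} if it is closed under replacing an element by a smaller one.
For shifted $\G$, the density $\mu_{X\setminus\{x\}}(\G)$ is nondecreasing in $x$ and has average $\mu_X(\G)$.
Hence $\mu_X(\G)$ does not increase if we delete the smallest element of $X$, add a new largest element, or replace an element by a larger one.
We call this \emph{monotonicity}.

A function $f$ on $\binom Xk$ has an orthogonal decomposition $f=\sum_df_d$ into levels, where $f_0+\dots+f_d$ is its projection onto polynomials of degree at most $d$.
The next lemma is standard in the theory of the Johnson scheme; see \cite{GM}.

\begin{lemma}\label{lem:spec}
Let $A,B$ be random disjoint subsets of an $N$-set, of sizes $a,b$, and put $\theta^2=ab/((N-a)(N-b))$.
The map $f\mapsto\E[f(A)\mid B]$ sends level $d$ to level $d$ and has norm at most $\theta^d$ there.
If $a=b$, it acts on level $d$ as $(-1)^d$ times a nonnegative scalar.
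\end{lemma}

Thus any function of $A$ and any function of $B$ have correlation at most $\theta$.
If the pair is sampled independently in two parts of the ground set, the larger of the two values of $\theta$ is a bound, by taking tensor products.
If $U$ is a random subset of $X$ and $f=1_\G$, then taking $B=X\setminus U$ gives
\begin{equation}\label{eq:sample}
\Var\mu_U(\G)\le\sum_{d\ge1}(k/|U|)^d\|f_d\|_2^2.
\end{equation}
Next, take $q$ random disjoint sets with the same sizes in each part, and let $Q$ count those in a given family.
Two of them have $\theta\le1/(q-1)$, so
\begin{equation}\label{eq:var}
\Var Q\le2\,\E Q.
\end{equation}
This use of random matchings comes from Frankl and Kupavskii \cite{FK22}.
The following is an elementary relative of the inequalities for global functions in \cite{KLLM}.

\begin{lemma}\label{lem:level}
Let $\G\subseteq\binom Xk$ with $1\le k\le|X|/2$ and $\mu_X(\partial\G)\le\alpha\le1$.
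Then $f=1_\G$ satisfies $\|f_1\|_2^2\le4\alpha^{1/3}\mu_X(\G)$.
\end{lemma}

\begin{proof}
Put $N=|X|$, $g=\mu_X(\G)$ and $w=\|f_1\|_2^2$, so $w\le g\le\alpha$.
Write $f_1(A)=\sum_{x\in A}\phi(x)$ with $\sum_x\phi(x)=0$. Then
\[
\tfrac{N-k}{N-1}\phi(x)=\Pr(A\in\G\mid x\in A)-g
\quad\text{and}\quad w=\tfrac{N-k}{N-1}k\,\E\phi^2.
\]
The conditional probability is at most $2\alpha$, so $|\phi|\le4\alpha$ and $k\E\phi^2\le2w$.
Sampling with replacement can only increase the expectation of a convex function of the sum \cite[Theorem~4]{Ho}.
Hence $\E f_1^4\le3(k\E\phi^2)^2+k\E\phi^4\le44\alpha w$.
H\"older's inequality gives $w=\E ff_1\le g^{3/4}(44\alpha w)^{1/4}$, that is, $w^3\le44\alpha g^3$.
\end{proof}

\begin{lemma}\label{lem:perfect}
There is an absolute constant $\delta_0>0$ such that, if $\D\subseteq\binom Xk$ and $\mu_X(\partial\D)\le\delta_0$, then $X$ contains $\lfloor|X|/k\rfloor$ disjoint $k$-sets outside $\D$.
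\end{lemma}

\begin{proof}
Put $\alpha=10^{-6}$, $L=16\alpha^{-2}$, $T=64L^2+1$, $\delta_0=1/(4T)$ and $t=\lfloor|X|/k\rfloor$.
Let $\D^j$ consist of the $L^jk$-sets that cannot be partitioned into $k$-sets outside $\D$, and let $b_j=\mu_X(\partial\D^j)$.
We claim that $b_{j+1}\le b_j/2$ if $b_j\le\delta_0$ and $t\ge TL^j$.
No member of $\D^{j+1}$ splits into $L$ equal parts outside $\D^j$, so it suffices to treat $j=0$.

Let $U$ be a random $(Lk-1)$-set.
By \eqref{eq:sample} and Chebyshev's inequality, $\mu_U(\partial\D)>\alpha$ has probability at most $4b_0/(L\alpha^2)=b_0/4$.
Suppose instead that $\mu_U(\partial\D)\le\alpha$ and $U\cup\{x\}\in\D^1$ for some $x$.
A random partition of $U\cup\{x\}$ shows that $\mu_U(\partial\D)+(L-1)\mu_U(\D)\ge1$, so $g\coloneqq\mu_U(\D)\ge1/(2L)$.
By Lemmas~\ref{lem:spec} and~\ref{lem:level}, two random disjoint $k$-subsets of $U$ both lie in $\D$ with probability at least
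\[
g^2-(2/L)\,4\alpha^{1/3}g-(2/L)^3g\ge g^2/2\ge1/(8L^2).
\]
Averaged over all $U$, this probability is at most $b_0^2+b_0/(T-1)$, again by Lemma~\ref{lem:spec}.
Markov's inequality bounds the proportion of such $U$ by $b_0/4$, which proves the claim.

Let $J\ge0$ be least with $t<TL^J$, and write $t=\sum_{j\le J}t_jL^j$ with $0\le t_j<T$.
Choose random disjoint sets, $t_j$ of them of size $L^jk$ for each $j$.
The expected number lying in some $\D^j$ is at most $T\sum_{j\le J}b_j\le2T\delta_0<1$.
\end{proof}

We write $\KL$ for relative entropy. Besides Pinsker's inequality, we use the standard bound
\begin{equation}\label{eq:KL}
P(\mathcal A)\log\bigl(1/P'(\mathcal A)\bigr)\le\KL(P\|P')+\log2
\end{equation}
for an event $\mathcal A$.
The monotonicity of $d_j$ in the next lemma is known; see \cite{CGM}.

\begin{lemma}\label{lem:entropy}
Condition a random $w$-subset $W$ of an $N$-set on an event of probability $p$, and list $W$ in random order as $x_1,\dots,x_w$.
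Let $\pi_j$ be the law of $x_{j+1}$ given $x_1,\dots,x_j$, and let $d_j$ be its expected relative entropy from the uniform law on the other $N-j$ elements.
For $j\le i<w$, let $\pi_{j,i}$ be $\pi_j$ conditioned to avoid $x_{j+1},\dots,x_i$. Then
\[
\sum_{j<w}d_j=\log(1/p)\quad\text{and}\quad 0\le\E\KL(\pi_i\|\pi_{j,i})\le d_i-d_j.
\]
\end{lemma}

\begin{proof}
The identity is the chain rule.
Given $x_1,\dots,x_j$, every later element has law $\pi_j$. Therefore
\[
\E\KL(\pi_i\|\pi_{j,i})=d_i-d_j+\log\frac{N-j}{N-i}+\E\log\Bigl(1-\sum_{j<h\le i}\pi_j(x_h)\Bigr).
\]
Here $\E\pi_j(x_h)=\E\sum_x\pi_j(x)^2\ge1/(N-j)$.
By Jensen's inequality, the last two terms have a nonpositive sum.
\end{proof}

In particular, $\{x_1,\dots,x_k\}$ has relative entropy at most $(k/w)\log(1/p)$ from a random $k$-set.
It lies in a $k$-uniform family $\G$ with probability $\E\mu_W(\G)$.
Conditioning on a tail event and applying Pinsker's inequality or \eqref{eq:KL}, we obtain, for a random $w$-subset $W$ of $X$,
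\begin{equation}\label{eq:tails}
\Pr\bigl(\mu_W(\G)\le\mu_X(\G)-a\bigr)\le e^{-2a^2w/k},\qquad
\Pr\bigl(\mu_W(\G)\ge a\bigr)\le\bigl(2\mu_X(\G)^a\bigr)^{w/k}.
\end{equation}

The next proof reveals a small sample in order to make the rest nearly independent.
Kozma and Samotij \cite{KoSa} use this device for lower tails.

\begin{lemma}\label{lem:rainbow}
For $\gamma,\eta\in(0,1)$ there is $R$ such that the following holds as $m,s\to\infty$.
Let $X$ be an ordered set of size $(1+o(1))ms$, and let $I$ be an initial segment with $Rs\le|I|=O(s)$.
Let $\G_1,\dots,\G_q$ be shifted families on $X$ of uniformities $m-O(1)$, with $q\le(1-\gamma)s$ and $\mu_{X\setminus I}(\G_i)\ge\eta$.
Then random disjoint sets $A_1,\dots,A_q\subseteq X$ of these sizes satisfy $A_i\in\G_i$ for all $i$ with probability at least $e^{-Rs}$.
\end{lemma}

\begin{proof}
Let $\G$ be one of the families, of uniformity $k$, and let $W\subseteq X$ be random of size $w\ge\gamma ms/2$.
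We shall find $C=C(\gamma,\eta)\ge1$ such that
\begin{equation}\label{eq:lower}
\Pr\bigl(\mu_W(\G)<e^{-C\Lambda}\bigr)\le e^{-\Lambda s}\qquad(1\le\Lambda\le R/C).
\end{equation}
This suffices with $R=Ce^{C+1}$.
Indeed, let $p_i$ be the probability that the first $i$ requirements hold, and put $\Lambda_i=1+s^{-1}\log(1/p_i)$.
Applying \eqref{eq:lower} to the complement of $A_1\cup\dots\cup A_i$ gives $p_{i+1}\ge e^{-C\Lambda_i}p_i/2$.
Thus $\Lambda_{i+1}\le(1+(C+1)/s)\Lambda_i$, and inductively $\Lambda_i\le e^{C+1}$.

Suppose that \eqref{eq:lower} fails, and apply Lemma~\ref{lem:entropy} to its event.
Constants in $O(\cdot)$ below depend only on $\gamma$.
For $i\le w/2$ we have $d_i=O(\Lambda/m)$.
Hence some $j\le k\sqrt s$ has $k(d_{j+k}-d_j)=O(\Lambda/\sqrt s)$.
Put $Q=\{x_1,\dots,x_j\}$.
Let $\sigma$ be the law of $k$ successive draws without replacement with weights $\pi_j$.
The conditional law of $(x_{j+1},\dots,x_{j+k})$ has expected relative entropy $o(1)$ from $\sigma$, by the chain rule. Hence
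\begin{equation}\label{eq:sigma}
e^{-C\Lambda}>\E\mu_W(\G)\ge\E\sigma(\G)-o(1).
\end{equation}

With probability at least $1/3$ we have simultaneously
\[
\KL(\pi_j\|\text{uniform on }X\setminus Q)=O(\Lambda/m),\quad|Q\cap I|\le|I|/2,\quad\mu_{X\setminus(I\cup Q)}(\G)\ge\eta/2.
\]
The first has probability at least $1/2$ by Markov's inequality.
The second fails with probability $o(1)$, as $\E|Q\cap I|\le j|I|/w$.
For uniform $Q$ the third fails with probability $e^{-\Omega(\eta^2s)}$, by \eqref{eq:tails} after conditioning on $|Q\cap I|$.
Our $Q$ has relative entropy $O(\Lambda\sqrt s)$, so by \eqref{eq:KL} it fails with probability $o(1)$.

Fix such an outcome. Put $N'=|X\setminus Q|$, $\rho=N'\pi_j$ and $\psi(y)=y\log y-y+1$.
The mean of $\psi(\rho)$ is $O(\Lambda/m)$.
Hence $S=\{x\notin Q:\rho(x)<1/2\}$ has size $O(\Lambda s)$, which is at most $|I|/2$ for large $C$.
By monotonicity, $Y=X\setminus(Q\cup S)$ satisfies $\mu_Y(\G)\ge\eta/2$.
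On $Y$, the mean of $\rho$ is at least $1$, and $-\log\rho\le1-\rho+2\psi(\rho)$ (compare second derivatives).
By Jensen's inequality, the relative entropy from $\sigma$ of a random $k$-tuple of distinct elements of $Y$ is at most
\[
\sum_{i<k}\Bigl(-\frac1{|Y|}\sum_{x\in Y}\log\rho(x)+\log\frac{N'-i}{|Y|-i}\Bigr)=O(\Lambda).
\]
Now \eqref{eq:KL} gives $\sigma(\G)\ge e^{-O(\Lambda/\eta)}$, contradicting \eqref{eq:sigma} for large $C$.
\end{proof}

For Theorem~\ref{thm:P} we also need a sharp tail inequality.
The range $x\le1/(k+1)$, which is enough for us, already follows from \cite{Fu}.

\begin{theorem}[Chi, Sun and Wang {\cite{CSW}}]
If $X_1,\dots,X_k$ are i.i.d.\ and nonnegative with mean at most $x\le1/k$, then $\Pr(\sum_iX_i\ge1)\le\max\{1-(1-x)^k,(kx)^k\}$.
\end{theorem}

Letting $k\to\infty$, we see that a nonnegative infinitely divisible variable $S$ with $\E S<1$ satisfies
\begin{equation}\label{eq:ID}
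\Pr(S<1)\ge e^{-\E S}.
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $0\le\lambda<1$, and let $S_i$ be compound Poisson with jump measure $\rho_i$ on $(0,1]$.
If $\E S_i\le\lambda+o(1)$ and $\Pr(S_i<1)\le e^{-\lambda}+o(1)$, then the measures $z\,\rho_i(dz)$ converge weakly on $[0,1]$ to a point mass $\lambda$ at $1$.
\end{lemma}

\begin{proof}
Take a subsequential limit $\sigma$.
By Laplace transforms, $S_i$ converges in law to the infinitely divisible variable $S$ with drift $a=\sigma(\{0\})$ and jump measure $\rho=\sigma/z$ on $(0,1]$.
We have $\E S\le\lambda$ and $\Pr(S<1)\le e^{-\lambda}$, and \eqref{eq:ID} forces equality in both.
Applying \eqref{eq:ID} to $(S-a)/(1-a)$ shows that $a=0$.
Deleting the jumps equal to $1$ preserves equality in \eqref{eq:ID}.
It therefore suffices to reach a contradiction when $\lambda>0$ and $\rho(\{1\})=0$.

Put $f(t)=e^\lambda\Pr(S<t)$.
Add jumps of size $z\in(0,1)$ at a small rate $h$. Then \eqref{eq:ID} gives
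\[
\sum_{j\ge0}\frac{h^j}{j!}f(1-jz)\ge e^{h(1-z)}.
\]
Thus $f(1-z)\ge1-z$. If equality holds, then $f(1-2z)\ge(1-z)^2>0$, so $z<1/2$.
Next let $\rho'$ be the restriction of $\rho$ to $(b,1)$ with $b>0$, and apply \eqref{eq:ID} to the jump measure $\rho-h\rho'$. This gives
\[
1+h\int(1-f(1-z))\,d\rho'+O(h^2)\ge1+h\int z\,d\rho'.
\]
Hence $f(1-z)=1-z$ for $\rho$-almost all $z$.
For $\lambda<t<1$, applying \eqref{eq:ID} to $S/t$ gives $f(t)\ge e^{\lambda-\lambda/t}>t$.
So $\rho$ is carried by $[1-\lambda,1/2)$. In particular, $\lambda>1/2$ and $\rho$ has finite mass $M$.

The identity $\E[S;S<1]=\int z\Pr(S+z<1)\,d\rho$ now yields
\[
\frac12\ge\int_0^1(1-f(t))\,dt=\int z(1-z)\,d\rho\ge\frac\lambda2+(1-\lambda)\Bigl(\frac M2-\lambda\Bigr).
\]
Thus $M\le2\lambda+1$. Two jumps cannot reach $1$, so
\[
\Pr(S<1)\ge\Pr(\mathrm{Poisson}(2\lambda+1)\le2)>2(\lambda+1)^2e^{-2\lambda-1}>e^{-\lambda},
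\]
because $2y^2>e^y$ on $[3/2,2]$. This is a contradiction.
\end{proof}

\section{Comparison setup}\label{sec:setup}

We first reduce to shifted families. An inverse shifting step for $\HH_1$ and $\HH_2$ also appears in \cite{CKSW}.

\begin{lemma}\label{lem:shift}
Let $m\ge3$ and let $s$ be large.
Let $\mathfrak C=\{\PP\}$, or let $1\le c\le s/2$ and $\mathfrak C=\{\HH_1,\dots,\HH_{m+1}\}$.
If every shifted, upward closed extremal family is in $\mathfrak C$, then every extremal family is a copy of a member of $\mathfrak C$.
\end{lemma}

\begin{proof}
Shifts preserve size and do not increase $\nu$ \cite{Fr}, and an extremal family without $\emptyset$ is upward closed.
For such families it suffices to undo one shift.
So suppose that $\nu(\F)<s$ and that a shift on $\{x,y\}$ turns $\F$ into a copy $\mathcal C$ of a candidate, with threshold $T$.
If $x$ and $y$ have equal weight, then $\F=\mathcal C$.
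Otherwise let $x$ be heavier, and call $E\subseteq[n]\setminus\{x,y\}$ \emph{pivotal} if $E\cup\{x\}$ has weight $T$.
For pivotal $E$, exactly one of $E\cup\{x\}$ and $E\cup\{y\}$ is in $\F$, and we colour $E$ accordingly.
On all other sets $\F$ and $\mathcal C$ agree.

Let $Q$ be the class of heavy elements for $\HH_K$, and of light elements for $\PP$.
Every $(m-1)$-subset $E'$ of $Q\setminus\{x,y\}$ is pivotal.
If $E$ is pivotal and disjoint from $E'$, then the complement of $E\cup E'\cup\{x,y\}$ has weight $(s-2)T$.
It splits into $s-2$ sets of weight $T$: each takes $0$ or $K$ light elements for $\HH_K$, and at most one heavy element for $\PP$.
Hence $E$ and $E'$ have the same colour.
The Kneser graph on the sets $E'$ is connected, and every pivotal set is disjoint from some $E'$.
So only one colour occurs, and $\F$ is a copy of $\mathcal C$.

Finally, as in \cite{CW2}, the empty set in an extremal family could be exchanged for a missing singleton without creating $s$ disjoint members.
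No candidate contains a singleton, so this case does not occur.
\end{proof}

We prove both theorems along a hypothetical sequence of counterexamples with $s\to\infty$, passing to subsequences freely.
The value of $m$ may vary, and implied constants do not depend on it.
We write \emph{whp} for probability $1-o(1)$.
A probability is \emph{negligible} if it is eventually below $e^{-Cs}$ for every fixed $C$.

From now on $\F$ is extremal, shifted and upward closed.
Let $\D=2^{[n]}\setminus\F$ be the family of \emph{missing} sets, with layers $\F_k$ and $\D_k$.
Every candidate $\mathcal C$ satisfies
\begin{equation}\label{eq:balance}
|\mathcal C\setminus\F|\le|\F\setminus\mathcal C|.
\end{equation}
The first lemma below completes partial matchings. The second turns a close approximation into equality.

\begin{lemma}\label{lem:complete}
Let $k\in\{m,m+1\}$, let $X$ be an interval, and let $y>\max X$.
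Suppose that the link of $y$ in $\F_k$ has density $1-o(1)$ on $X$.
Let $W\subseteq X$ be random of size $\Omega(ms)$.
Except with negligible probability, $W\cup Y$ contains $\lfloor|W\cup Y|/k\rfloor$ disjoint members of $\F_k$ for every set $Y$ to the left of $X$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ consist of the $(k-1)$-subsets of $[y-1]$ outside the link.
By shiftedness, it contains the shadow of the missing $k$-subsets of $[y-1]$.
By \eqref{eq:tails}, $\mu_W(\mathcal B)\le\delta_0$ except with negligible probability.
Monotonicity gives $\mu_{W\cup Y}(\mathcal B)\le\mu_W(\mathcal B)$, and Lemma~\ref{lem:perfect} applies.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $E,A_1,\dots,A_{s-1}$ be pairwise disjoint sets with any joint law.
Put $g=\Pr(E\in\F)$ and $\beta_i=\Pr(A_i\in\D)$, and suppose that these two events have correlation at most $\theta_i$, where $\theta_i\ge0$.
If $\sum_i\beta_i=o(1)$, then $\sqrt g\le(1+o(1))\sum_i\theta_i\sqrt{\beta_i}$.
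\end{lemma}

\begin{proof}
If $E\in\F$, then some $A_i$ is missing. Hence $g\le\sum_i(g\beta_i+\theta_i\sqrt{g\beta_i})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:H}}\label{sec:H}

Here $c\ge1$ and $c\kappa=o(s)$, and we must show that $\F=\HH_K$ for some $K$.
We count in units of $u=\binom n{m-1}$.
There are $(1+o(1))su$ sets of size $m$, and $o(u)$ sets of size below $m-1$.
Let $\varphi(v)$ be the number of $m$-sets meeting $V_v$. For $v=o(s)$ we have $\varphi(v+1)-\varphi(v)=(1+o(1))u$.

The family $\HH_K$ omits all sets of size below $m$ and $\varphi(Kc+1)$ sets of size $m$.
For $j\ge1$, let $N_j=N_j(K)$ be the number of $(m+j)$-sets that it omits. Put
\[
M_j=\binom{Kc+1}{Kj+1}\binom n{m-1-(K-1)j},\quad
\tau(K)=\frac{M_1}{cu},\quad
w(K)=\binom{Kc+1}K\binom n{m+1-K}.
\]
Thus $\tau(1)=(c+1)/2$ and $\tau(m+1)=0$. The following estimates are proved in the appendix.

\begin{claim}\label{clm:est}
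We have $|\D|=o(su)$, and $|\D|=O(u)$ if $c=1$. Moreover, if $Kc=o(s)$, then:
\begin{enumerate}[label=(\alph*),nosep]
\item $N_j=(1+o(1))M_j$ uniformly in $j$, and $M_1=O(c/s)w(K)$;
\item if $\tau(K)\le1.05$, then $M_{j+1}\le M_j/6$ for all $j\ge1$;
\item if $K\le m$, and $c\ge2$ or $K=O(1)$, then $\tau(K+1)=O(c/s)\tau(K)$.
\end{enumerate}
\end{claim}

\subsection{Reduction to the key inequalities}

Choose an integer $z=o(s)$ with $c+|\D|/u=o(z)$.
Put $\omega=\sqrt{s/z}$, $X=[n-z]$ and $y_i=n+1-i$.
For $i\le z$, let $a_i$ be the density on $X$ of the link of $y_i$ in $\F_m$.
These links increase with $i$.
Hence $z(1-a_z)\binom{n-z}{m-1}\le|\D|$, and $a_z=1-o(1)$.

Let $r\ge0$ be least such that $a_{r+i}\ge\omega i/s$ for all $1\le i\le z-r$.
If $r\ge1$, then $a_v<\omega i_0/s$ for some $i_0\ge1$ with $v=r-1+i_0\le z$.
Given a random $m$-set meeting $V_v$, move its smallest element in $V_v$ to $y_v$, and its other elements in $V_z$ to random new places in $X$.
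By shiftedness, at most a proportion $a_v$ of the $m$-sets meeting $V_v$ are in $\F$. Since $\omega z=o(s)$,
\begin{equation}\label{eq:layer}
|\D_m|\ge(1-\omega i_0/s)\varphi(v)\ge\varphi(r)+(i_0-1-o(i_0))u\ge\varphi(r)-o(u).
\end{equation}
In particular, $r=o(z)$, and $r=O(1)$ if $c=1$.
Every $K$ used in the rest of this section has $Kc\le r+2c$, so Claim~\ref{clm:est} applies to it.

Put $q=\lfloor s/4\rfloor$, and take random disjoint ordered lists $R_1,\dots,R_{2q}$ of $m+1$ elements of $X$ each.
For $T\subseteq V_z$, $i\le q$ and $j\ge-1$, let $E(T,i,j)$ be the $(m+j)$-set formed by $T$ and an initial segment of $R_i$, when there is one.

\begin{claim}\label{clm:obs}
Whp there is no collection of members $E(T,i,j)$ of $\F$ in which the indices $i$ are distinct, the sets $T$ are disjoint and cover $V_r$, and the numbers $j$ sum to at most $c$.
\end{claim}

\begin{proof}
Consider the initial $(m-1)$-segments of $R_{q+1},\dots,R_{2q}$.
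By \eqref{eq:var}, the link of $y_{r+i}$ contains fewer than $2i$ of them with probability $O(1/(\omega i))$.
Summing over powers of two, we see that whp it contains at least $i$ of them for every $i\le z-r$.
Then $y_{r+1},\dots,y_z$ can be placed greedily in disjoint members of $\F_m$.

A collection as in the claim would thus extend to $q'\le2q$ disjoint members of $\F$ that cover $V_z$ and have total size at most $mq'+c$.
The uncovered set $W$ is determined by the lists used and the numbers $|T|$ and $j$.
There are $2^{O(s)}$ choices of these data, since $|T|$ and $j+1$ are nonnegative with sum $O(s)$.
For each fixed choice, $W$ is a random subset of $X$ of size $\Omega(ms)$.
By Lemma~\ref{lem:complete} with $y=y_z$, whp every such $W$ contains $s-q'$ disjoint members of $\F_m$.
This contradicts $\nu(\F)<s$.
\end{proof}

The expected number of missing sets among $E(\{y_i\},i,1)$, $i\le r$, is at most $|\D|/\binom{n-z}m=o(1)$.
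Hence $r>c$.
If $\mu_X(\F_{m-1})=\Omega(1)$, then by \eqref{eq:var} we could whp add $r$ members $E(\emptyset,i,-1)$ to these sets, contrary to the claim.
So $\F$ has only $o(u)$ members of size below $m$.

Let $G_K$ count the members of $\F\setminus\HH_K$ of size above $m$.
Let $L_K$ count the missing sets of size $m+1$ or $m+2$ with at most $K+1$ elements in $V_z$ and at most $K$ in $V_{Kc+1}$.
These sets belong to $\HH_K$, and $L_K\le L_{K+1}$.
From $|\F|\ge|\HH_K|$ and \eqref{eq:layer} we obtain, for all $K'$,
\begin{align}
\varphi(r)-\varphi(Kc+1)+L_K&\le G_K+o(u),\label{eq:key1}\\
\varphi(r)-\varphi(Kc+1)+L_{K'}&\le\textstyle\sum_jN_j(K)+o(u).\label{eq:key2}
\end{align}
If $\tau(K)\le1.05$, the last sum is at most $(1.2+o(1))\tau(K)cu$.

\subsection{The layers above $m$}

The next argument enlarges missing blocks and applies Hall's condition, following the mixed partition lemma of \cite{CW2}.
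For fixed $m$, interpolation between consecutive candidates is used in \cite{KS1,CKSW}.

\begin{claim}\label{clm:high}
Let $1\le K\le m$, $0\le d<c$, $x=d/c$ and $r\le Kc+1+d$.
\begin{enumerate}[label=(\alph*),nosep]
\item $L_{K+1}\ge(1-o(1))(1-x^2)\tau(K)cu$.
\item If $\tau(K)\le1.05$ and $x\le1/3$, then $G_K\le0.9(L_K+du)+o(L_K+du+u)$.
If also $d=0$, then $G_K=o(L_K+u)$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $\tau=\tau(K)$ and $\beta=L_K/w(K)$.
If $\beta>\omega c/s$, then $M_1=o(L_K)$ and both parts follow from Claim~\ref{clm:est}.
Otherwise put $h=\lfloor\omega c\beta\rfloor$, $t=c-h$ and $d'=d+Kh$. As $\omega^2Kc=o(s)$, we have
\begin{equation}\label{eq:h}
Kh=o(c)\quad\text{and}\quad(Kh/c)M_1=o(L_K).
\end{equation}
Partition $V_{Kt}$ at random into $K$-sets $S_1,\dots,S_t$, and write $v_p=y_{Kt+1+p}$ for $0\le p\le d'$.
Together these cover $V_{Kc+1+d}\supseteq V_r$.

By \eqref{eq:h}, $\binom{Kt}K=\Omega\bigl(\binom{Kc+1}K\bigr)$; recall that $K=O(1)$ if $c=1$.
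Hence the expected number of missing sets $E(S_i,i,1)$ is $O(c\beta)=o(h+1)$.
For the sets $E(S_i,i,2)$ it is $O(c\beta/s)=o(1)$.
Let $\mathcal A$ be the event that at most $h$ of the former and none of the latter are missing, and that the conclusion of Claim~\ref{clm:obs} holds.
It holds whp.

For $j\le t$ with $M_j>0$, fix $\lfloor t/j\rfloor$ disjoint $j$-subsets $\Gamma$ of $[t]$.
Let $Q_j$ count those with
\[
E\Bigl(\{v_0\}\cup\bigcup_{i\in\Gamma}S_i,\ \min\Gamma,\ j\Bigr)\in\F.
\]
On $\mathcal A$ we have $Q_j\le d'$.
Otherwise, by shiftedness, distinct groups could take $v_0,\dots,v_{d'}$.
The remaining $S_i$ could be covered by sets of size $m+1$ and at most $h$ sets of size $m+2$.
The total excess over $m$ would be at most $t+h=c$, contrary to Claim~\ref{clm:obs}.
Since \eqref{eq:var} gives $\E Q_j^2\le(\E Q_j+1)^2$, the Cauchy--Schwarz inequality yields, uniformly in $j$,
\begin{equation}\label{eq:Q}
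\E Q_j=\E[Q_j;\mathcal A]+o(d'+1)\le d'+o(d'+1).
\end{equation}

Join $v_p$ to $i\in[t]$ when $E(S_i\cup\{v_p\},i,1)\in\F$.
For the same reason, on $\mathcal A$ no matching of this graph covers all the $v_p$.
So some $p\le d'$ has $\deg v_p\le p$.
The neighbourhoods are nested, so $v_0,\dots,v_p$ all have degree at most $p$. In particular, $Q_1\le p$.

(a) Put
\[
B=\binom{Kt}K\binom{n-z}{m-K}\quad\text{and}\quad M'=\binom{Kt+1}{K+1}\binom{n-z}{m-K}=(1-o(1))M_1,
\]
so that $B\ge M'/t$.
Consider $(m+1)$-sets with exactly $K+1$ elements in $V_z$.
Among those using $v_i$ and $K$ elements of $V_{Kt}$, exactly $B\,\E(1-\deg v_i/t)$ are missing.
Among those using $K+1$ elements of $V_{Kt}$, at least $(M'-B)\E(1-Q_1/t)$ are missing, by shiftedness. Thus
\[
L_{K+1}\ge\E\bigl[(1-p/t)_+(M'+pB);\mathcal A\bigr]\ge(1-o(1))M_1\bigl(1-(d'/t)^2\bigr)_+.
\]
As $d'/t=x+O(Kh/c)$, part (a) follows from \eqref{eq:h} and $L_K\le L_{K+1}$.

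(b) Take a random $(m+j)$-set with at least $Kj+1$ elements in $V_{Kt+1}$.
Keep $Kj$ of its elements in $V_{Kt}$, chosen at random. Move its smallest remaining element of $V_{Kt+1}$ to $v_0$, and its other elements of $V_z$ to random new places in $X$.
This shows that the set is in $\F$ with probability at most $\E Q_j/\lfloor t/j\rfloor$.
The other sets counted by $N_j$ form a proportion at most $(Kj+1)Kh/(Kc+1)$. So
\[
G_K\le\sum_{j\le t}\frac{N_j\,\E Q_j}{\lfloor t/j\rfloor}+O(Kh/c)\sum_jjN_j.
\]
Put $\Delta=L_K+du+u$.
If $c\to\infty$, then $1/\lfloor t/j\rfloor$ is at most $2j/t$, and is $(1+o(1))j/c$ for fixed $j$.
If $c$ is bounded, then $\sum_{j\ge2}N_j=o(u)$, because either $K=c=1$ or $\tau=o(1)$.
In both cases \eqref{eq:h}, \eqref{eq:Q} and $\sum_{j\ge2}j6^{1-j}=0.44$ give
\[
G_K\le\tau u(\E Q_1+0.44d)+o(\Delta)\quad\text{and}\quad\tau u\,\E Q_1\le\tau du+o(\Delta).
\]
This settles $d=0$.
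For $i>Kh$ the element $v_i$ is outside $V_{Kc+1}$, so the missing sets using $v_i$ in (a) are counted by $L_K$. Hence
\[
L_K\ge B(1-d'/t)\,\E[Q_1-Kh;\mathcal A]\ge\tfrac23\tau u\,\E Q_1-o(\Delta).
\]
Using this for $0.6$ of the term $\tau u\E Q_1$, we get $G_K\le0.9L_K+0.84\tau du+o(\Delta)$. Finally, $0.84\tau<0.9$.
\end{proof}

\begin{claim}\label{clm:close}
There is $K$ with $r=Kc+1$, $\tau(K)\le1.05$, $w(K)=\Omega(cu)$ and $|\F\setminus\HH_K|=o(u)$.
\end{claim}

\begin{proof}
If $r>(m+1)c$, take $K=m+1$. Then $G_K=0$, and \eqref{eq:key1} gives $r=Kc+1$.
Otherwise write $r=Kc+1+d$ with $1\le K\le m$ and $0\le d<c$, and put $x=d/c$.

Suppose that $\tau(K+1)>1.05$, so that $K+1\le m$ and $\tau(K)\to\infty$.
Claim~\ref{clm:high}(a), for $(K,d)$ and for $(K+1,0)$, gives
\[
L_{K+2}\ge(1-o(1))\max\{\tau(K)(c-d),\ \tau(K+1)c\}\,u.
\]
As $|\D|=o(su)$, we get $\tau(K+1)=o(s/c)$ and then $\tau(K+2)=o(1)$.
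Now \eqref{eq:key2} for $K+2$ gives $L_{K+2}\le(2c-d+o(c))u$.
This forces $c-d=o(c)$ and then $\tau(K+1)\le1+o(1)$, a contradiction.

Hence $G_{K+1}=o(L_{K+1}+u)$, by Claim~\ref{clm:high}(b) for $(K+1,0)$, or trivially if $K=m$.
Then \eqref{eq:key1} for $K+1$ gives $L_{K+1}\le(1+o(1))(c-d)u$. By Claim~\ref{clm:high}(a),
\[
(1+x)\tau(K)\le1+o(1).
\]
Next, \eqref{eq:key2} and Claim~\ref{clm:high}(a) give $x\le(x^2+0.2)\tau(K)+o(1)$.
Multiplying by $1+x$ shows that $x\le0.2+o(1)$.
So \eqref{eq:key1} and Claim~\ref{clm:high}(b) yield
\[
L_K+du\le(0.9+o(1))(L_K+du)+o(u).
\]
Therefore $d=0$, and both $L_K$ and $G_K$ are $o(u)$.

In either case, $|\F|\ge|\HH_K|$ now gives $|\D_m|\le\varphi(r)+o(u)$.
Thus $i_0=1$ in \eqref{eq:layer}, and at most $\omega\varphi(r)/s=o(u)$ members of $\F_m$ meet $V_r$.
This proves $|\F\setminus\HH_K|=o(u)$.

Clearly $w(1)\ge cu$.
For $K\ge2$, \eqref{eq:key2} for $K-1$ gives $\tau(K-1)=\Omega(1)$, and $w(K)\ge\tau(K-1)cu$.
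\end{proof}

\subsection{Equality cases}

Fix this $K$, and write $|\HH_K\setminus\F|=\Lambda u$. By \eqref{eq:balance}, $\Lambda=o(1)$.
Call an $(m+1)$-set with exactly $K$ elements in $V_r$ a \emph{block}.
Let $\beta_0$ and $\beta_1$ be the missing proportions of the $m$-sets avoiding $V_r$ and of the blocks. Then
\[
\beta_0=O(\Lambda/s)\quad\text{and}\quad\beta_1=O(\Lambda u/w(K))=O(\Lambda/c).
\]

For $j\ge1$ with $N_j>0$, let $E$ be a random $(m+j)$-set with $Kj+1$ elements in $V_r$.
Partition its complement at random into $c-j$ blocks and $s-1-c+j$ sets of size $m$.
In Lemma~\ref{lem:spec}, $\theta=O(1/s)$ outside $V_r$.
Inside $V_r$, the value for $E$ and a block is at most $\sqrt{j+1}/(c-j)$.
Lemma~\ref{lem:mix} gives $\Pr(E\in\F)=O(\beta_0+j\beta_1)$.
By shiftedness, this bound also holds for sets with more elements in $V_r$. Hence
\[
G_K=O\bigl(M_1(\beta_0+\beta_1)\bigr)=O(\Lambda uc/s).
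\]

Next let $E$ consist of $y_r$ and a random $(m-1)$-set avoiding $V_r$.
Partition its complement into $c$ blocks and $s-1-c$ sets of size $m$.
Each block is missing with probability $O(\beta_1)$, and all correlations are $O(1/s)$.
Lemma~\ref{lem:mix} gives $g\coloneqq\Pr(E\in\F)=O(\Lambda/s)$.
By shiftedness and upward closure, $g$ bounds the density of $\F$ among the $m$-sets meeting $V_r$, and in every lower layer.

Altogether $|\F\setminus\HH_K|=O(\Lambda ur/s)$.
Since $r=o(s)$, \eqref{eq:balance} forces $\Lambda=0$, and so $\F=\HH_K$.
Lemma~\ref{lem:shift} finishes the proof.\qed

\section{Proof of Theorem~\ref{thm:P}}\label{sec:P}

Now $m,s\to\infty$ and $\ell/s\to\lambda\le1-\varepsilon$.
In this section $u=\binom{n-\ell+1}{m-1}$. Then
\begin{equation}\label{eq:Psize}
|\D|\le2^n-|\PP|=\binom{n-\ell}m+O(u)=(1+o(1))su=(e^{-\lambda}+o(1))\binom nm.
\end{equation}

\subsection{The $m$-layer}

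We approximate $\F_m$ by its traces on $O(s)$ elements, in the spirit of the junta method \cite{KL}.
We then pass to a fractional cover, as in \cite{AFHRS,CLZ,CSW}.

\begin{claim}\label{clm:stab}
We have $\mu_{(\ell,n]}(\F_m)=o(1)$.
\end{claim}

\begin{proof}
Suppose that this density is at least a fixed $\zeta>0$.
Fix a small $\eta>0$, and take $R$ from Lemma~\ref{lem:rainbow} with $\gamma=\varepsilon/2$.
Cut $[n]$ from the left into cells $C_0,C_1,\dots$ of length $\lfloor\eta s\rfloor$.

Just to the right of $[2s]$, take a fixed number $M$ of consecutive intervals.
Each is a union of the same bounded number of cells and has length at least $Rs$.
The events that a random $m$-set avoids them are pairwise negatively correlated, and have a common probability $p$ bounded below independently of $M$.
Apply Cauchy--Schwarz to the number of avoided intervals.
It shows that deleting an interval lowers the density of $\F_m$ by at most $(Mp)^{-1/2}$ on average.
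By monotonicity, the last interval $I$ does at least as well as the average.
The same applies on $(\ell,n]$. For large $M$ we therefore have
\begin{equation}\label{eq:I}
\mu_{[n]\setminus I}(\F_m)\ge1-e^{-\lambda}-\eta\quad\text{and}\quad\mu_{(\ell,n]\setminus I}(\F_m)\ge\zeta-\eta.
\end{equation}

Let $Y=C_0\cup\dots\cup C_h$ be the part of $[n]$ before $I$.
For a random $m$-set $A\subseteq[n]\setminus I$, the numbers $|A\cap C_i|$, $i\le h$, converge to independent Poisson variables $\xi_i$ of mean $\eta$.
Fix $k$ with $\Pr(|A\cap Y|>k)\le\eta$.
Call $T\subseteq Y$ \emph{rich} if $|T|\le k$ and $\{B:B\cup T\in\F_m\}$ has density at least $\eta$ to the right of $I$. Then
\begin{equation}\label{eq:rich}
\Pr(A\in\F\text{ and }A\cap Y\text{ is not rich})\le2\eta.
\end{equation}

Put $z=\lceil\sqrt s\rceil$.
Suppose that there are $\ell+z$ disjoint rich sets, with $\emptyset$ allowed repeatedly.
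Apply Lemma~\ref{lem:rainbow} on $X=[n-z]\setminus Y$.
With probability at least $e^{-Rs}$, random disjoint subsets of $X$ extend all of them to members of $\F_m$.
Exactly $(m+1)(s-\ell-z)$ elements of $[n-z]$ remain.
By shiftedness, the link of $n-z+1$ in $\F_{m+1}$ has missing density at most $|\D|/(z\binom{|X|}m)=o(1)$ on $X$.
So Lemma~\ref{lem:complete} produces $s$ disjoint members, a contradiction.

To each rich set $T$ avoiding $C_0$, associate its \emph{type} $(|T\cap C_i|)_{1\le i\le h}$.
We may assume that the finite set of types is constant along the sequence.
Any set with these counts in $C_0,\dots,C_{h-1}$, and no other elements, is rich by shiftedness.
Rounding down a fractional packing of types, with capacity $\lfloor\eta s\rfloor$ in each cell, loses only $O(1)$.
So every such packing has value at most $\ell+o(s)$.
By linear programming duality, there are $w_1,\dots,w_h\in[0,1]$ with $\eta\sum_iw_i\le\lambda$ that give each type weight at least $1$.

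Put $w_0=1$ and $S_\eta=\sum_{i=0}^hw_i\xi_i$.
Then $\E S_\eta\le\lambda+\eta$, and $\Pr(S_\eta<1)\le e^{-\lambda}+3\eta$ by \eqref{eq:I} and \eqref{eq:rich}.
Apply Lemma~\ref{lem:rigid} as $\eta\to0$, writing $o_\eta(1)$ for quantities that vanish in this limit.
The union $U$ of the cells with $w_i>1/2$ has size $(\lambda+o_\eta(1))s$, and the other cells contribute $o_\eta(1)$ to $\E S_\eta$.
By \eqref{eq:rich} and Markov's inequality, $\mu_{[n]\setminus(I\cup U)}(\F_m)=o_\eta(1)$.
By monotonicity we may replace $U$ by $[|U|]$. Replacing this by $[\ell]$ changes the density by $o_\eta(1)$.
For small $\eta$ this contradicts \eqref{eq:I}.
\end{proof}

\subsection{Bounding the surplus}

\begin{claim}\label{clm:surplus}
We have $|\F\setminus\PP|=o(u)$.
\end{claim}

\begin{proof}
By \eqref{eq:Psize} and Claim~\ref{clm:stab}, all but $o(su)$ missing sets are $m$-subsets of $(\ell,n]$.
Let $X=[\ell+1,n-1]$; all densities in this proof are on $X$.
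For $x\le\ell$, let $a(x)$ be the density of the link of $x$ in $\F_m$.
Then $\sum_x(1-a(x))=o(s)$, and the link of $n$ in $\F_{m+1}$ has density $1-o(1)$.

Choose $\xi\to0$ with $\xi s\ge1$ such that $a(x)<1-\xi$ for at most $\xi s$ values of $x$.
Put $\alpha=\xi^{1/4}$.
The elements with $a(x)\ge\alpha$ form a segment $[b]$, and $i\coloneqq\ell-b\le\xi s$.

Consider a list of at most $\ell+1$ families on $X$ of uniformities $m-O(1)$.
Let $p_j$ be the probability that random disjoint sets lie in the first $j$ of them.
Apply \eqref{eq:tails} to the uncovered set. If the next family has density at least $\alpha$ and $p_j\ge e^{-o(\alpha^2s)}$, then $p_{j+1}\ge\alpha p_j/4$.
If it has density $1-o(1)$ and $p_j\ge e^{-O(s)}$, then $p_{j+1}\ge p_j/4$.

Our basic list consists of the links of $b,b-1,\dots,1$ in $\F_m$, followed by the link of $n$ in $\F_{m+1}$.
Since $\xi\log(1/\xi)=o(\alpha^2)$, it succeeds with probability $e^{-O(s)}$.
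This remains true after either of the following changes.
\begin{enumerate}[label=(\roman*),nosep]
\item Put $i$ copies of $\F_m$ at the front, provided that then $p_i\ge e^{-O(i\log(s/i))}$.
\item If $1\le i\le b$ and the link of $i$ in $\F_{m-1}$ has density at least $\alpha$, replace the links of $1,\dots,i$ by their links in $\F_{m-1}$, and move these to the front.
\end{enumerate}
After either change, or if $i=0$, success gives disjoint members $E$ of $\F$ with $\sum_E(m+1-|E|)\ge\ell$.
Lemma~\ref{lem:complete}, with $k=m+1$ and $y=n$, would extend them to $s$ disjoint members.
So $i\ge1$, and neither change is available.

Put $g=\mu_X(\F_m)$, and suppose that $gs=\Omega(i)$.
The shadow of $\F_m\cap\binom Xm$ lies in the link of $b+1$, so it has density below $\alpha$.
Fix a large integer $L$, and let $U\subseteq X$ be a random $Lm$-set.
By \eqref{eq:sample} and Lemma~\ref{lem:level}, $\E\mu_U(\F_m)^2\le(1+o(1))g/L^2$.
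The Paley--Zygmund inequality gives
\[
\Pr\bigl(\mu_U(\F_m)\ge g/2\bigr)\ge(1/4-o(1))L^2g.
\]
Among $\lfloor s/(2L)\rfloor$ random disjoint $Lm$-sets, the expected number with this property is at least $Lgs/9\ge16i$.
By \eqref{eq:var}, there are at least $i$ of them with probability at least $1/2$.
By symmetry, $p_i\ge(g/2)^i/(2\binom si)$, so (i) is available.
Hence $gs=o(i)$.

Counting missing $m$-sets that avoid $[b]$ and have at most one element in $(b,\ell]$, we now get
\[
|\D_m|\ge\binom{n-\ell}m+(1-o(1))iu.
\]
By \eqref{eq:Psize}, $i=O(1)$. So $|\F_m\setminus\PP|=O((gs+\alpha)u)=o(u)$.

An $(m-1)$-set outside $\PP$ has at most one element in $[\ell-1]$.
Each element lies in only $O(u/s)$ sets of size $m-1$, so we may ignore those meeting $[i]\cup(b,\ell]\cup\{n\}$.
By upward closure, $\mu_X(\F_{m-1})\le g$.
As (ii) is unavailable, each $x\in(i,b]$ has link density below $\alpha$ in $\F_{m-1}$.
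Hence $|\F_{m-1}\setminus\PP|=o(u)$. The lower layers contain only $o(u)$ sets in all.
\end{proof}

\subsection{Equality cases}

Write $|\PP\setminus\F|=\Lambda u$, so that $\Lambda=o(1)$ by \eqref{eq:balance}.
On $X=[\ell,n]$, let $\beta$ be the missing density of $(m+1)$-sets.
For $x<\ell$, let $\beta_x$ be the missing density of the link of $x$ in $\F_m$.
Then $\sum_x\beta_x\le\Lambda$ and $\beta=O(\Lambda/s^2)$.

Fix $T\subseteq[\ell-1]$ and $k\le m-2|T|$.
Let $E$ be the union of $T$ and a random $k$-subset of $X$.
Using further random disjoint subsets of $X$, extend each $x\in[\ell-1]\setminus T$ to an $m$-set, and form $s-\ell+|T|$ sets of size $m+1$.
This needs at most $(m+1)s-2\ell+1=|X|$ elements and gives $s$ sets in all.
All correlations are at most $(1+o(1))/s$. By Lemma~\ref{lem:mix} and Cauchy--Schwarz,
\[
\Pr(E\in\F)\le(1+o(1))\bigl(\sqrt\ell+O(1)\bigr)^2\Lambda/s^2\le(\lambda+o(1))\Lambda/s,
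\]
uniformly in $T$ and $k$.
These classes partition the $(1+o(1))su$ sets outside $\PP$, so $|\F\setminus\PP|\le(\lambda+o(1))\Lambda u$.
As $\lambda<1$, \eqref{eq:balance} forces $\Lambda=0$, and so $\F=\PP$.
Lemma~\ref{lem:shift} finishes the proof.\qed

\appendix
\section{Technical estimates}

We repeatedly use two facts: $\binom n{a-1}\le(2/s)\binom na$ for $a\le m+1$, and $\binom{n-v}a=(1+o(1))\binom na$ for $a\le m+1$ and $v=o(s)$.

\begin{proof}[Proof of Claim~\ref{clm:est}]
Put $v=Kc+1$. Then $N_j=\sum_{i>Kj}\binom vi\binom{n-v}{m+j-i}$, and successive terms have ratio $O(v/s)$. Also
\[
\frac{M_1}{w(K)}=\frac{v-K}{K+1}\cdot\frac{m+1-K}{n-m+K}=O(c/s).
\]
This proves (a).
Under the hypotheses of (c), $w(K+1)/M_1=\binom{v+c}{K+1}/\binom v{K+1}=O(1)$.
So (c) follows from (a) for $K+1$.

In (b), the case $K=1$ forces $c=1$, and then $M_j=0$ for $j\ge2$.
For $K\ge2$, write
\[
M_j=\frac v{(Kj+1)!}\cdot\frac{(Kc)!}{(Kc-Kj)!}\cdot\binom n{m-1-(K-1)j},\qquad M_0=vu.
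\]
The last two factors are log-concave in $j$. Hence, if $j\ge1$ and $M_{j+1}>0$,
\[
\frac{M_{j+1}}{M_j}\le\frac{M_1}{M_0}\cdot\frac{K+1}{\binom{Kj+K+1}K}\le\frac{(K+1)\tau(K)}{K\binom{2K+1}K}\le\frac3{20}\tau(K)<\frac16.
\]

To bound $|\D|$, take $K=\min\{m+1,\lceil2\log s/\log\log s\rceil\}$, so that $Kc=O(\kappa c)=o(s)$.
If $K=m+1$, then $\tau(K)=0$.
Otherwise $c/s\le\log\log s/\log s$, and $\tau(K)=O(s(2ec/s)^K)=o(1)$.
So $|\D|\le2^n-|\HH_K|=o(su)$.
For $c=1$, comparison with $\HH_1$ gives $|\D|=O(u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
We may argue along a sequence with $cm=o(s)$. Then
\[
\tau(m)\ge\frac m{m+1}\cdot\frac{(c-1)^m}{(n/m)^{m-1}}\ge2.
\]
By Claim~\ref{clm:est}(c), $\tau(K)\ge2^{m+1-K}$ for all $K\le m$. Therefore
\[
|\HH_{m+1}|-|\HH_K|\ge\bigl((1-o(1))\tau(K)-(m+1-K)\bigr)cu>0,
\]
and Theorem~\ref{thm:H} applies.
\end{proof}

\noindent\textbf{The range in Theorem~\ref{thm:H}.}
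Let $8s/\kappa\le c\le s/2$ with $s$ large, so that $m\ge\kappa\ge16$.
Then $\PP$ omits at most $0.7\binom nm$ sets.
If $Kc\ge2s$, then $\HH_K$ omits at least $0.8\binom nm$ sets of size $m$.
Otherwise $K<\kappa/4$, and it omits at least
\[
\binom{Kc+1}{K+1}\binom{n-2s}{m-K}=\Omega\bigl(s(c/6s)^{K+1}\bigr)\binom nm=\Omega(\sqrt s)\binom nm
\]
sets of size $m+1$, because $c/6s\ge1/\log s$ and $K+1\le\kappa/2$.
In both cases $|\PP|>|\HH_K|$.

\end{document}
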